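\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Free minimal actions of amenable $p$-adic groups]{$\mathcal{Z}$-stability for $\mathrm C^*$-algebras of free minimal actions of amenable $p$-adic linear groups}
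\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the crossed product of a free minimal action on a finite-dimensional compact metrizable space is $\mathcal Z$-stable whenever the acting group is a noncompact closed amenable subgroup of $\GL_d(\Qp)$. Up to stable isomorphism, these algebras are therefore covered by the Elliott classification. They are stably finite when the group is unimodular and purely infinite otherwise. No assumption is made on the growth of the group, on its compact normal subgroups, or on the dimension of the orbit space of a compact open subgroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Unital simple separable nuclear $\mathrm C^*$-algebras are classified by $K$-theory and traces, provided that they satisfy the Universal Coefficient Theorem (UCT) and are $\mathcal Z$-stable, where $\mathcal Z$ is the Jiang--Su algebra; see \cite{CGSTW} and the references there. The crossed product of a free minimal action of a second countable amenable group on a compact metrizable space is simple, separable and nuclear, and it satisfies the UCT. The question for such an algebra is thus whether it is $\mathcal Z$-stable. Some restriction on the space is necessary \cite{GK}, and the basic case is that of finite covering dimension.

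For countably infinite amenable groups this is Problem XXXII(1) of \cite{STW}. Following many partial results, beginning with $\mathbb Z$ \cite{TW} and $\mathbb Z^d$ \cite{Sz}, it was recently answered positively by the comparison theorem of Glasner and Liu \cite{GL}, in combination with work of Kerr \cite{Kerr} and of Kerr and Szab\'o \cite{KS}. Much less is known for locally compact groups. Hirshberg, Szab\'o, Winter and Wu treated $\mathbb R$ \cite{HSWW}, and Enstad, Favre and Raum treated connected Lie groups of polynomial growth \cite{EFR}.

Here we solve the problem for all amenable linear groups over the $p$-adic numbers. Our main result is the following.

\begin{theorem*}
Let $G$ be a noncompact closed amenable subgroup of $\GL_d(\Qp)$, acting freely and minimally on a compact metrizable space $X$ of finite covering dimension. Then $C(X)\rtimes G$ is $\mathcal Z$-stable, and it is stably isomorphic to a unital simple separable nuclear $\mathcal Z$-stable $\mathrm C^*$-algebra satisfying the UCT. It is stably finite if $G$ is unimodular and purely infinite otherwise.
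\end{theorem*}

This applies, for instance, to every noncompact group of rational points of a solvable linear algebraic group over a finite extension of $\Qp$.

There is a difficulty here which has no counterpart for discrete or real Lie groups. If $K\subset G$ is a compact open subgroup, the crossed product is Morita equivalent to the $\mathrm C^*$-algebra of an \'etale groupoid with unit space $X/K$. But passing to the orbit space of a profinite group can raise covering dimension to infinity \cite{DW, Lev1}. For $\Zp$, Yang's theorem \cite{Yang} bounds the cohomological dimension of the orbit space, but does not show that its covering dimension is finite; see \cite{Lev2}. We therefore cannot use arguments that need a finite-dimensional unit space. As in the work of Elliott and Niu \cite{EN}, we replace finite dimension by smallness of boundaries. The appropriate notion is that of a \emph{thin} boundary, which goes back to Buck \cite{Buck}. Geffen, Hua and Kranz established it for minimal \'etale groupoids with finite-dimensional unit space \cite[Section 5]{GHK}.

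To carry information from $X$ down to $X/K$, we show that each finite covering $X/M\to X/K$ has a continuous section outside a closed set which can be moved, piece by piece, into any prescribed open set (Theorem~\ref{thm:section}). The section is read off from the visits of an orbit to a small subset of $X$. This works because of a rigidity property of $p$-adic groups: the identity $\log g^p=p\log g$ forces every symmetry of the pattern of visits to be close to the identity. We keep the discontinuities of the section apart by giving different patterns different thresholds, an idea adapted from Naryshkin's covers with staggered boundaries \cite{Nar}.

Once thin boundaries are available, we follow Kerr and Szab\'o \cite{KS} in passing to a zero-dimensional extension. To that extension we apply the recent dichotomy of Elek and Tim\'ar \cite{ET}. The order zero maps which witness $\mathcal Z$-stability are then built by the method of \cite{CJKMST, Kerr}, which Ma and Wu developed for groupoids \cite{MW}.

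Section~\ref{sec:prelim} collects facts about thin sets and states the two main results that we quote. In Section~\ref{sec:groups} we prove the necessary lemmas on $p$-adic groups and introduce the \'etale groupoid. The sections are constructed in Section~\ref{sec:sections} and are used to produce thin boundaries in Section~\ref{sec:thin}. We prove $\mathcal Z$-stability in Section~\ref{sec:Z}, and Section~\ref{sec:class} contains the consequences for classification.

\section{Groupoid and \texorpdfstring{$\mathrm C^*$}{C*}-algebraic preliminaries}\label{sec:prelim}

Throughout this section $\G$ is a second countable locally compact Hausdorff \'etale groupoid which is principal and minimal, and whose unit space $Y$ is compact and infinite. Then $Y$ has no isolated points. We write $s$ and $r$ for the source and range maps. A \emph{bisection} is a subset of $\G$ on which both are injective. Every compact bisection has a compact neighbourhood which is a bisection. The partial homeomorphism of $Y$ defined by an open bisection will be called a \emph{$\G$-map}.

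\subsection{Subequivalence and thin sets}

\begin{definition}
Let $C\subset Y$ be closed and $U\subset Y$ open. We write $C\prec U$ if there are finitely many compact bisections whose sources cover $C$ and whose ranges are pairwise disjoint subsets of $U$. We write $C\prec_n U$ if $C$ is the union of $n$ closed sets $C_j$ with $C_j\prec U$.

The set $C$ is \emph{thin} if $C\prec U$ for every nonempty open $U$. The groupoid has the \emph{thin boundary property} if the open sets with thin boundary form a basis for $Y$.
\end{definition}

Using open bisections instead of compact ones gives the same relation $\prec$, as one sees by enlarging the bisections in one direction and shrinking the cover in the other.

\begin{lemma}\label{lem:basic}
Let $U\subset Y$ be open and nonempty, and let $n\geq 1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $C\prec U$, then $\overline W\prec U$ for some open $W\supset C$, and $s(\Xi\cap r^{-1}(C))\prec U$ for every compact bisection $\Xi$.
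\item There is a nonempty open set $U'$ such that $C\prec_nU'$ implies $C\prec U$.
\item Let $\Xi_1,\dots,\Xi_m$ be compact bisections with ranges in $U$. If each point lies in at most $n$ of the sets $r(\Xi_j)$, then $\bigcup_js(\Xi_j)\prec_{n^2}U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), enlarge the bisections witnessing $C\prec U$, or multiply them by $\Xi$.

For (2), choose $n$ distinct points of $U$ in one orbit. A small neighbourhood $U'$ of the first point has $n$ pairwise disjoint images in $U$ under $\G$-maps, and this gives the claim.

We prove (3) by induction, the case $n=1$ being the definition. As $J$ runs over the $n$-element subsets of $\{1,\dots,m\}$, the compact sets $\bigcap_{j\in J}r(\Xi_j)$ are pairwise disjoint. Choose open neighbourhoods $O_J$ of them with pairwise disjoint closures. For $1\leq q\leq n$, let $J(q)$ be the $q$th element of $J$. For fixed $q$, the bisections $\Xi_{J(q)}\cap r^{-1}(\overline{O_J})$ have pairwise disjoint ranges. On the other hand, each point lies in the ranges of at most $n-1$ of the bisections $\Xi_j\setminus\bigcup_{J\ni j}r^{-1}(O_J)$. The result follows, since $n+(n-1)^2\leq n^2$.
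\end{proof}

It follows that finite unions of thin sets are thin, and so is the image of a thin set under a $\G$-map defined on it.

\begin{lemma}\label{lem:approx}
Suppose that for every closed $A\subset Y$, every open $O\supset A$ and every nonempty open $U\subset Y$ there is an open set $V$ with $A\subset V\subset\overline V\subset O$ and $\partial V\prec U$. Then $\G$ has the thin boundary property.
\end{lemma}

\begin{proof}
Let $(U_k)_{k\geq1}$ be a basis of nonempty open sets. Start with a closed set $A_0$ inside an open set $O_0$. Given $A_{k-1}\subset O_{k-1}$, apply the hypothesis to these sets and $U_k$ to obtain $V_k$. Choose an open set $W_k\supset\partial V_k$ with $\overline{W_k}\subset O_{k-1}\setminus A_{k-1}$ and $\overline{W_k}\prec U_k$. Put $A_k=V_k\setminus W_k$ and $O_k=V_k\cup W_k$. Then $A_k$ is a closed neighbourhood of $A_{k-1}$, and $\overline{O_k}\subset O_{k-1}$. The open set $\bigcup_kA_k$ lies between $A_0$ and $O_0$. Its boundary is contained in $O_k\setminus A_k=W_k$ for every $k$, and is therefore thin.
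\end{proof}

\subsection{Ample groupoids and tracial \texorpdfstring{$\mathcal Z$}{Z}-absorption}

Suppose for the moment that $Y$ is a Cantor set. A \emph{clopen tiling} consists of finitely many clopen sets $V_k$, finite sets $L_k$, and $\G$-maps $\gamma_{k,l}$ defined on $V_k$ for $l\in L_k$, such that the \emph{levels} $\gamma_{k,l}(V_k)$ partition $Y$. Its \emph{tiles} are the sets $\{\gamma_{k,l}(y)\mid l\in L_k\}$ with $y\in V_k$. Let $E=E^{-1}\subset\G$ be compact and open. A point of a tile is an \emph{$E$-boundary point} if some arrow of $E$ joins it to a point outside that tile.

\begin{theorem}[{\cite[Theorem 1]{ET}}]\label{thm:ET}
Suppose that $\G$ is amenable and $Y$ is a Cantor set.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If there is no invariant probability measure on $Y$, then $Y\prec W$ for every nonempty clopen set $W$.
\item Otherwise, for every compact open $E=E^{-1}\subset \G$ and every $\delta>0$ there is a clopen tiling in which the proportion of $E$-boundary points in each tile is less than $\delta$. Moreover, $V\prec W$ whenever $V$ and $W$ are clopen and $\mu(V)<\mu(W)$ for all invariant probability measures $\mu$.
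\end{enumerate}
\end{theorem}

In the usual terminology, $\G$ is purely infinite in the first case and almost finite in the second. The two comparison statements follow from these properties by results of Matui \cite{Mat1, Mat2}, and are recorded in the introduction of \cite{ET}.

We write $\precsim$ for Cuntz subequivalence.

\begin{theorem}[{\cite[Theorem 4.1]{HO}}]\label{thm:HO}
Let $B\neq\mathbb C$ be a unital simple separable nuclear $\mathrm C^*$-algebra. Suppose that for every finite set $\F\subset B$, every $\epsilon>0$, every nonzero $a\in B_+$ and every $m\geq1$ there is a completely positive contractive order zero map $\varphi:M_m\to B$ such that $1-\varphi(1)\precsim a$ and $\|[\varphi(z),b]\|<\epsilon$ for all $b\in\F$ and all contractions $z\in M_m$. Then $B$ is $\mathcal Z$-stable.
\end{theorem}

\section{\'Etale groupoids associated to free actions of \texorpdfstring{$p$}{p}-adic groups}\label{sec:groups}

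From now on $G$ is a noncompact closed amenable subgroup of $\GL_d(\Qp)$. For $\xi\in M_d(\Qp)$, let $\|\xi\|$ be the largest absolute value of an entry of $\xi$, and put $\Ad(g)\xi=g\xi g^{-1}$. Let $\Gamma$ be the compact open group $1+p^2M_d(\Zp)$. We begin with a standard consequence of Furstenberg's lemma.

\begin{lemma}\label{lem:R}
The group $G$ has an open normal subgroup $R$ such that every compact subset of $R$ is contained in a $\GL_d(\Qp)$-conjugate of $\Gamma$. In particular, every compact subset of $R$ lies in a compact open subgroup of $R$.
\end{lemma}

\begin{proof}
Among the flags in $\Qp^d$ which are preserved by a closed subgroup $G_1\subset G$ of finite index, choose one of maximal length. Let $W_1,\dots,W_m$ be its successive quotients. Since $G_1$ is amenable, it preserves a probability measure on the projective space of each $W_j$. By Furstenberg's lemma \cite[Corollary 3.2.2]{Zim}, the stabilizer of such a measure in $\PGL(W_j)$ either is compact or has a subgroup of finite index preserving a nonzero proper subspace. Maximality of the flag excludes the second possibility. The stabilizer of a homothety class of lattices is open in $\PGL(W_j)$. After passing to a further subgroup of finite index, we may therefore assume that $G_1$ preserves the class of a lattice $\Lambda_j\subset W_j$ for each $j$.

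The group
\[
R_1=\{g\in G_1\mid (g-1)\Lambda_j\subset p^2\Lambda_j\text{ for all }j\}
\]
is open and normal in $G_1$. In a suitable basis it consists of block upper triangular matrices whose diagonal blocks are congruent to the identity modulo $p^2$. Conjugation by block scalar matrices makes the other blocks uniformly small on any given compact subset of $R_1$. Now let $R$ be the intersection of the finitely many $G$-conjugates of $R_1$. As $R$ is closed in $\GL_d(\Qp)$, its intersection with a conjugate of $\Gamma$ is a compact open subgroup of $R$.
\end{proof}

Fix such an $R$, and put
\[
K_a=\{g\in R\mid\|g-1\|\leq p^{-a}\}\quad(a\geq2),\qquad K=K_2.
\]
The $K_a$ are open normal subgroups of the compact group $K$, and they form a neighbourhood basis at the identity of $G$.

The power series $\log$ and $\exp$ define mutually inverse maps between $\Gamma$ and $p^2M_d(\Zp)$, with $\|\log g\|=\|g-1\|$, and they commute with conjugation. Hence $\log g$ is defined for every $g\in R$, and $\exp(\log g)=g$. For $g\in R$, $t\in G$ and $a\geq2$ we obtain
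\begin{equation}\label{eq:log}
\begin{gathered}
\log(g^p)=p\log g,\qquad \log(tgt^{-1})=\Ad(t)\log g,\\
g\in K_a\iff\|\log g\|\leq p^{-a}.
\end{gathered}
\end{equation}

The next two lemmas contain the rigidity mentioned in the introduction.

\begin{lemma}\label{lem:root}
Let $a\geq3$ and let $L$ be a subgroup of $R$ with $L\cap K\subset K_a$. Then $L\subset K_a$.
\end{lemma}

\begin{proof}
Suppose that $g\in L\setminus K$. Then $\|\log g\|=p^{j-2}$ for some $j\geq1$. By \eqref{eq:log} we have $\|\log g^{p^j}\|=p^{-2}$, so $g^{p^j}$ belongs to $L\cap K$ but not to $K_a$. This is a contradiction. Hence $L=L\cap K\subset K_a$.
\end{proof}

\begin{lemma}\label{lem:syndetic}
There is an integer $c\geq0$, depending only on $G$, with the following property. For every nonempty finite set $T\subset G$ and every integer $a$, there is a finite set $F\subset G$ such that $\|\xi\|\leq p^{c-a}$ whenever $\xi\in M_d(\Qp)$ satisfies
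\[
\min_{t\in T}\|\Ad(tf)\xi\|\leq p^{-a}\quad\text{for all }f\in F.
\]
\end{lemma}

\begin{proof}
Put $\|\xi\|_G=\sup_{g\in G}\|\Ad(g)\xi\|$. This is an $\Ad(G)$-invariant norm on the subspace where it is finite. That subspace is finite-dimensional, so there is $c\geq 0$ such that $\|\xi\|_G\leq p^c\|\xi\|$ on it.

Given $T$ and $a$, consider the sets
\[
\Omega_f=\Big\{\xi\ \Big|\ \|\xi\|\geq p^{c-a+1}\text{ and }\min_{t\in T}\|\Ad(tf)\xi\|\leq p^{-a}\Big\},\qquad f\in G.
\]
They are compact. Suppose that $\xi$ belongs to all of them. Since $T$ is finite, $\|\xi\|_G<\infty$. Choose $t\in T$ with $\|\Ad(t)\xi\|\leq p^{-a}$. Then
\[
\|\xi\|\leq\|\xi\|_G=\|\Ad(t)\xi\|_G\leq p^{c-a},
\]
which is a contradiction. Hence $\bigcap_{f\in F}\Omega_f=\emptyset$ for some finite set $F$.
\end{proof}

Now let $G$ act freely and minimally on a compact metrizable space $X$. Put $Y=X/K$ and let $\pi:X\to Y$ be the quotient map, which is open. Let $\G$ be the quotient of $G\times X$ by the action
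\[
(k_1,k_2)\cdot(g,x)=(k_1gk_2^{-1},k_2x)
\]
of $K\times K$, and write $[g,x]$ for the class of $(g,x)$. This is a groupoid over $Y$, with
\[
s[g,x]=\pi(x),\qquad r[g,x]=\pi(gx),\qquad [g',gx][g,x]=[g'g,x].
\]
We keep this notation in Sections~\ref{sec:sections}, \ref{sec:thin} and \ref{sec:class}.

\begin{proposition}\label{prop:groupoid}
The groupoid $\G$ satisfies the standing assumptions of Section~\ref{sec:prelim} and is amenable. The algebras $\mathrm C^*(\G)$ and $C(X)\rtimes G$ are stably isomorphic.
\end{proposition}

\begin{proof}
As a quotient by a compact group, $\G$ is second countable, locally compact and Hausdorff. For $g\in G$ put $K(g)=K\cap g^{-1}Kg$. The map $x\mapsto[g,x]$ identifies $X/K(g)$ with the open subset of $\G$ lying over $KgK$. There the source map becomes $X/K(g)\to X/K$, which is a finite covering because $K$ acts freely. So $\G$ is \'etale. It is principal and minimal because the action is free and minimal. Its orbits are in bijection with the infinite set $K\backslash G$.

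The map $(g,x)\mapsto(gx,[g,x],x)$ is a proper continuous bijective homomorphism from $G\ltimes X$ onto the pullback $X\times_Y\G\times_YX$. The pullback of a groupoid along an open surjection is equivalent to that groupoid. Equivalence preserves amenability \cite[Theorem 2.2.17]{ADR} and gives Morita equivalent $\mathrm C^*$-algebras \cite[Theorem 2.8]{MRW}. These algebras are separable, so they are stably isomorphic.
\end{proof}

\section{Sections of the finite coverings}\label{sec:sections}

The following theorem is the main step. It gives a continuous section of $X/M\to Y$ over the open set $\pi(\Sigma)$, and it does not require $X$ to be finite-dimensional.

\begin{theorem}\label{thm:section}
Let $M$ be an open normal subgroup of $K$ and let $U\subset Y$ be open and nonempty. Then there is an $M$-invariant open set $\Sigma\subset X$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
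\item $k\Sigma\cap\Sigma=\emptyset$ for every $k\in K\setminus M$,
\item $Y\setminus\pi(\Sigma)\prec U$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(2), it is enough to obtain (2) with $\prec_2$ in place of $\prec$.

\smallskip
\emph{Step 1: patterns.} Let $c$ be as in Lemma~\ref{lem:syndetic}, and choose $a\geq c+3$ with $K_{a-c}\subset M$. The finite group $K/K_a$ acts freely on $X/K_a$. Hence there is a continuous $K_a$-invariant function $w:X\to[0,1]$, equal to $1$ on a nonempty open set, such that $\pi(\supp w)\subset U$ and
\begin{equation}\label{eq:marker}
k\supp w\cap\supp w=\emptyset\quad\text{for all }k\in K\setminus K_a.
\end{equation}
By minimality there is a finite set $T\subset G$ such that for each $x\in X$ we have $w(tx)=1$ for some $t\in T$. Let $F$ be given by Lemma~\ref{lem:syndetic} for $T$ and $a$. Since $R$ is normal, it has a compact open subgroup $H$ containing $K$ and all the groups $t^{-1}Kt$ with $t\in TF$.

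Choose pairwise disjoint nondegenerate closed intervals $J_t\subset(0,1)$, for $t\in TF$. Let $\chi_t:[0,1]\to[0,1]$ be continuous, equal to $0$ to the left of $J_t$ and equal to $1$ to the right of it. Consider the finite set
\[
I=\{(t,K_ag)\mid t\in TF,\ g\in tH\}.
\]
For $i=(t,K_ag)\in I$, write $t_i=t$, choose $g_i\in K_ag\subset tH$, and put
\[
v_i(x)=\chi_{t_i}(w(g_ix)).
\]
The group $H$ acts on $I$ by $h(t,K_ag)=(t,K_agh^{-1})$, and $v_{hi}(hx)=v_i(x)$.

For $\sigma\subset I$ define a continuous function on $X$ by
\[
\delta_\sigma(x)=\min_{i\in\sigma}v_i(x)-\max_{i\notin\sigma}v_i(x),
\]
where an empty minimum is $1$ and an empty maximum is $0$. Then $\delta_{h\sigma}(hx)=\delta_\sigma(x)$ for $h\in H$. Call $\sigma$ a \emph{pattern at $x$} if $\delta_\sigma(x)>0$. The patterns at $x$ are exactly the sets $\{i\mid v_i(x)>\lambda\}$ with $0\leq\lambda<1$, and $\delta_\sigma(x)$ is the length of the interval of those $\lambda$ which give $\sigma$. Thus the patterns at $x$ form a chain, and one of them satisfies
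\begin{equation}\label{eq:gap}
\delta_\sigma(x)\geq(|I|+1)^{-1}.
\end{equation}

\smallskip
\emph{Step 2: the stabilizer of a pattern is small.} Let $\sigma$ be a pattern at $x$ and put $L=\{h\in H\mid h\sigma=\sigma\}$. We claim that
\begin{equation}\label{eq:stab}
g_iLg_i^{-1}\subset K_a\ \text{ for all }i\in\sigma,\qquad\text{and}\qquad L\subset M.
\end{equation}
Let $i\in\sigma$ and $h\in L$. Both $i$ and $h^{-1}i$ belong to $\sigma$, so $w$ is positive at both $g_ix$ and $g_ihx=(g_ihg_i^{-1})g_ix$. By \eqref{eq:marker}, $g_iLg_i^{-1}\cap K\subset K_a$. The first assertion now follows from Lemma~\ref{lem:root}.

For each $f\in F$ there is $t\in T$ with $w(tfx)=1$. The index $i=(tf,K_atf)$ then satisfies $v_i(x)=1$, so it belongs to $\sigma$. By the first assertion and \eqref{eq:log}, $\|\Ad(tf)\log h\|\leq p^{-a}$ for all $h\in L$. Lemma~\ref{lem:syndetic} gives $\|\log h\|\leq p^{c-a}$, and so $h\in K_{a-c}\subset M$. This proves \eqref{eq:stab}.

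\smallskip
\emph{Step 3: the set $\Sigma$.} For each $\sigma\subset I$ choose a number $\tau(\sigma)$ with $0<\tau(\sigma)<(|I|+1)^{-1}$, in such a way that
\begin{equation}\label{eq:tau}
\tau(\sigma_1)=\tau(\sigma_2)\iff\sigma_2\in K\sigma_1.
\end{equation}
The set
\[
C=\{x\in X\mid\delta_\sigma(x)=\tau(\sigma)\text{ for some }\sigma\subset I\}
\]
is closed and $K$-invariant. For $x\notin C$, let $\sigma(x)$ be the smallest pattern at $x$ with $\delta_\sigma(x)>\tau(\sigma)$. There is one by \eqref{eq:gap}. The map $x\mapsto\sigma(x)$ is locally constant on $X\setminus C$ and is $K$-equivariant.

Let $\mathcal S$ be a set of representatives for the $K$-orbits of subsets of $I$, and put
\[
\Sigma=\{x\in X\setminus C\mid\sigma(x)\in M\mathcal S\}.
\]
This set is open and $M$-invariant, and $K\Sigma=X\setminus C$. If $x$ and $kx$ both lie in $\Sigma$, where $k\in K$, then $k\sigma(x)\in M\sigma(x)$, and so $k\in M$ by \eqref{eq:stab}. This proves (1). It remains to show that $\pi(C)\prec_2U$.

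\smallskip
\emph{Step 4: arrows from $\pi(C)$ to $U$.} Let $\tau_0$ be the least value of $\tau$. Consider triples $q=(\sigma,\sigma',i)$ with $\sigma,\sigma'\subset I$ and $i\in\sigma'$. We say that $q$ is of the \emph{first kind} if $\sigma=\sigma'$ and of the \emph{second kind} otherwise. Let $C_q$ be the closed set of those $x\in X$ for which
\begin{enumerate}[label=(\alph*)]
\item $\delta_\sigma(x)=\tau(\sigma)$ and $\delta_{\sigma'}(x)\geq\tau_0$,
\item $v_i(x)=\min_{j\in\sigma'}v_j(x)$ and $w(g_ix)\in J_{t_i}$,
\item if $q$ is of the second kind, then $v_j(x)=1$ for all $j\in\sigma$.
\end{enumerate}
For $x\in C_q$, the two patterns can be recovered from $x$, $i$ and the kind of $q$:
\begin{equation}\label{eq:recover}
\sigma'=\{j\mid v_j(x)\geq v_i(x)\},\qquad
\sigma=\begin{cases}\sigma'&\text{(first kind)},\\ \{j\mid v_j(x)=1\}&\text{(second kind)}.\end{cases}
\end{equation}

The sets $C_q$ cover $C$. Indeed, suppose that $\delta_\sigma(x)=\tau(\sigma)$. If $\min_{j\in\sigma}v_j(x)<1$, take $\sigma'=\sigma$. Otherwise $\sigma$ is the smallest pattern at $x$, and we take for $\sigma'$ a pattern satisfying \eqref{eq:gap}; it is different from $\sigma$ because $\tau(\sigma)<(|I|+1)^{-1}$. In both cases, an index $i\in\sigma'$ at which $v_i(x)$ is least satisfies $0<v_i(x)<1$. Hence $w(g_ix)\in J_{t_i}$, and $x\in C_{(\sigma,\sigma',i)}$.

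Put $\Xi_q=\{[g_i,x]\mid x\in C_q\}$. These are compact subsets of $\G$, their sources cover $\pi(C)$, and their ranges lie in $U$. For $k\in K$ we have $C_{kq}=kC_q$ and $\Xi_{kq}=\Xi_q$.

\smallskip
\emph{Step 5: the $\Xi_q$ are bisections, and their ranges overlap little.} Suppose that $x$ and $kx$ lie in $C_q$, where $k\in K$. Then $\sigma'$ and $k^{-1}\sigma'$ are patterns at $x$ of the same cardinality, so they are equal. By \eqref{eq:stab} we have $g_ikg_i^{-1}\in K_a$, and hence $[g_i,kx]=[g_i,x]$. Thus $s$ is injective on $\Xi_q$.

Next let $q=(\sigma,\sigma',i)$ and $q_1=(\sigma_1,\sigma_1',j)$ be of the same kind, and let $x\in C_q$ and $x_1\in C_{q_1}$ satisfy $\pi(g_ix)=\pi(g_jx_1)$. Write $g_jx_1=kg_ix$ with $k\in K$. Then $k\in K_a$ by \eqref{eq:marker}, so
\[
w(g_ix)=w(g_jx_1)\in J_{t_i}\cap J_{t_j}.
\]
It follows that $t_i=t_j$. The element $h=g_j^{-1}kg_i$ therefore belongs to $Ht_i^{-1}K_at_iH=H$, and it satisfies $hx=x_1$ and $hi=j$. By \eqref{eq:recover} we have $hq=q_1$. In particular,
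\[
\tau(\sigma_1)=\delta_{\sigma_1}(x_1)=\delta_\sigma(x)=\tau(\sigma).
\]
So $h\sigma\in K\sigma$ by \eqref{eq:tau}, and then $h\in K$ by \eqref{eq:stab}. We conclude that $q_1\in Kq$ and $[g_j,x_1]=[g_i,x]$.

Taking $q_1=q$ shows that each $\Xi_q$ is a bisection. Moreover, as $q$ runs over representatives of the $K$-orbits of triples of one kind, the ranges $r(\Xi_q)$ are pairwise disjoint. There are two kinds, so $\pi(C)\prec_2U$.
\end{proof}

\section{The thin boundary property}\label{sec:thin}

We now put boundaries in general position in $X$ and use the sections to transfer them to $Y$. This is the only place where the dimension of $X$ is used.

\begin{theorem}\label{thm:thin}
If $X$ has finite covering dimension, then $\G$ has the thin boundary property.
\end{theorem}

\begin{proof}
Fix an integer $n\geq\max\{1,\dim X\}$. We verify the hypothesis of Lemma~\ref{lem:approx} for given $A$, $O$ and $U$. Choose a nonempty open set $U_1\subset Y$ such that $C\prec_{n^2+1}U_1$ implies $C\prec U$. Let $Q\subset U_1$ be compact with nonempty interior. By minimality there is a finite set $T\subset G$ with
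\[
X=\bigcup_{t\in T}t^{-1}\pi^{-1}(Q).
\]
Enlarging $T$, we may assume that $KTK=TK$.

For $t\in T$, put $A_t=\pi^{-1}(Q)\cap t\pi^{-1}(A)$. The set $tKt^{-1}\setminus K$ is compact and does not contain the identity. By freeness, each point of $A_t$ therefore has an open neighbourhood $N\subset X$ such that
\begin{equation}\label{eq:N}
\pi(N)\subset U_1,\qquad\pi(t^{-1}\overline N)\subset O,\qquad gN\cap N=\emptyset\ \text{ for }g\in tKt^{-1}\setminus K.
\end{equation}
By compactness we find elements $t_1,\dots,t_m\in T$, open sets $N_j$ satisfying \eqref{eq:N} with $t=t_j$, and continuous functions $f_j:X\to\mathbb R$ such that
\begin{enumerate}[label=(\alph*)]
\item $f_j<0$ on $X\setminus N_j$,
\item for every $t\in T$ and $z\in A_t$ there is $j$ with $t_j=t$ and $f_j(z)>0$.
\end{enumerate}
Since $\dim X\leq n$, the map $(f_1,\dots,f_m)$ can be uniformly approximated by maps whose image lies in a polyhedron of dimension at most $n$ in $\mathbb R^m$. A suitable small translate of such a polyhedron misses all coordinate subspaces of codimension $n+1$. We may thus assume in addition that
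\begin{enumerate}[label=(\alph*),resume]
\item at each point of $X$, at most $n$ of the functions $f_j$ vanish.
\end{enumerate}
Conditions (a)--(c) persist under small uniform perturbations. By averaging, we may therefore assume that all $f_j$ are invariant under an open normal subgroup $M$ of $K$. Shrinking $M$, we also arrange that $t^{-1}Mt\subset K$ for all $t\in T$.

The compact set $\{[t,x]\mid t\in T,\ x\in X\}$ is covered by finitely many compact bisections. By parts (1) and (2) of Lemma~\ref{lem:basic}, there is a nonempty open set $U_2$ such that every closed set $Z\prec U_2$ satisfies
\[
Z^*:=\bigcup_{t\in T}\pi\big(t^{-1}\pi^{-1}(Z)\big)\prec U_1.
\]
Apply Theorem~\ref{thm:section} to $M$ and $U_2$ to obtain $\Sigma$, and put $Z=Y\setminus\pi(\Sigma)$. Note that $\Sigma$ is relatively closed in $K\Sigma=X\setminus\pi^{-1}(Z)$, since its distinct translates by $K$ are open and disjoint. Define
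\[
V_0=\bigcup_{j=1}^m\pi\big(t_j^{-1}\{z\in\Sigma\mid f_j(z)>0\}\big).
\]
This set is open, and $\overline{V_0}\subset O$ by (a) and \eqref{eq:N}.

We claim that $A\setminus Z^*\subset V_0$. Write $y\in A\setminus Z^*$ as $\pi(t^{-1}z)$ with $t\in T$ and $\pi(z)\in Q$. Then $\pi(z)\notin Z$, so $kz\in\Sigma$ for some $k\in K$. Choose $t'\in T$ with $kt\in t'K$. Then $\pi(t'^{-1}kz)=y$, so $kz\in A_{t'}$, and $y\in V_0$ by (b).

Choose an open set $W\supset Z^*$ with $\overline W\prec U_1$, and an open set $W_0\supset A\cap Z^*$ with $\overline{W_0}\subset W\cap O$. Then $V=V_0\cup W_0$ satisfies
\[
A\subset V\subset\overline V\subset O,\qquad\partial V\subset\overline W\cup(\partial V_0\setminus W).
\]
To estimate the last set, put
\[
D_j=\{z\in\Sigma\mid f_j(z)=0,\ \pi(t_j^{-1}z)\notin W\},\qquad\Xi_j=\{[t_j,t_j^{-1}z]\mid z\in D_j\}.
\]
Any $z\in\overline\Sigma$ with $\pi(t_j^{-1}z)\notin W$ lies outside $\pi^{-1}(Z)$, and hence in $\Sigma$. This shows that $D_j$ is compact. It also shows that the sets $s(\Xi_j)$ cover $\partial V_0\setminus W$. Indeed, a point of that set has the form $\pi(t_j^{-1}z)$ with $z\in\overline\Sigma$ and $f_j(z)\geq0$. Then $z\in\Sigma$, and $f_j(z)=0$ because the point is not in $V_0$.

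Each $\Xi_j$ is a bisection. To see this, let $z,z'\in D_j\subset N_j$. If $\pi(z)=\pi(z')$, then $z'\in Mz$, and the two arrows agree because $t_j^{-1}Mt_j\subset K$. If instead $\pi(t_j^{-1}z)=\pi(t_j^{-1}z')$, then $z'=gz$ with $g\in t_jKt_j^{-1}$. By \eqref{eq:N} we have $g\in K$, and we are in the previous case.

Finally, $r(\Xi_j)=\pi(D_j)\subset U_1$. If $y\in r(\Xi_j)$, then $f_j$ vanishes on the single $M$-orbit $\pi^{-1}(y)\cap\Sigma$. By (c), this happens for at most $n$ values of $j$. Lemma~\ref{lem:basic}(3) now gives $\partial V\prec_{n^2+1}U_1$, and so $\partial V\prec U$.
\end{proof}

\section{\texorpdfstring{$\mathcal Z$}{Z}-stability}\label{sec:Z}

In this section we combine thin boundaries with Theorem~\ref{thm:ET}. The argument applies to general groupoids.

\begin{theorem}\label{thm:groupoidZ}
Let $\G$ be an amenable groupoid satisfying the standing assumptions of Section~\ref{sec:prelim}. If $\G$ has the thin boundary property, then $\mathrm C^*(\G)$ is $\mathcal Z$-stable.
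\end{theorem}

\begin{proof}
The algebra $B=\mathrm C^*(\G)$ is unital, simple, separable, nuclear and infinite-dimensional. We check the condition of Theorem~\ref{thm:HO} for given $\F$, $\epsilon$, $a$ and $m$, with $3\epsilon$ in place of $\epsilon$.

By linearity and density, we may assume that each $b\in\F$ is a contraction in $C_c(\G)$ supported in an open bisection. Let $\gamma_b$ be the corresponding $\G$-map. In the regular representation on $\ell^2$ of an orbit we then have $b\,e_y=f_b(y)e_{\gamma_b(y)}$, where $f_b\in C(Y)$ is compactly supported in the domain of $\gamma_b$.

There is a nonzero $f\in C(Y)_+$ with $f\precsim a$ \cite[Lemma 3.2]{BCS}. Put $U=\{f>0\}$. If $g\in C(Y)_+$ and $\supp g\prec U$, then $g\precsim f$. Indeed, a partition of unity subordinate to the sources of open bisections witnessing the subequivalence gives $v\in C_c(\G)$ with $v^*v=g$ and $vv^*\in\overline{fBf}$. It will therefore be enough to arrange that $1-\varphi(1)$ belongs to $C(Y)$ and that $\supp(1-\varphi(1))\prec U$.

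\smallskip
\emph{Step 1: a zero-dimensional extension.} The regular open sets with thin boundary form a Boolean subalgebra of the algebra of regular open sets, and they form a basis for $Y$. If $V$ is such a set and $\gamma$ is a $\G$-map defined on $\overline V$, then $\gamma(V)$ is another. Cover $\G$ by countably many open bisections. We can then find a countable subalgebra $\A$ which is still a basis and is closed under these images for the corresponding $\G$-maps. Every $\G$-map agrees locally with the chosen ones, so $\A$ is closed under these images for all $\G$-maps.

Let $\widetilde Y$ be the Stone space of $\A$, and write $[V]$ for the clopen set determined by $V\in\A$. As $Y$ has no isolated points, $\A$ has no atoms and $\widetilde Y$ is a Cantor set. The closures of the members of an ultrafilter have exactly one common point. This defines a continuous surjection $\rho:\widetilde Y\to Y$ with
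\[
\rho^{-1}(V)\subset[V]\subset\rho^{-1}(\overline V).
\]
A $\G$-map $\gamma$ defined on $\overline V$ induces a homeomorphism $[V]\to[\gamma(V)]$. These homeomorphisms define an action of $\G$ on $\widetilde Y$ with anchor map $\rho$. The \'etale groupoid $\widetilde\G=\G\ltimes\widetilde Y$ is second countable, Hausdorff, principal and amenable, since $\G$ is. It is minimal because $\rho^{-1}(V)\subset[V]$. Hence Theorem~\ref{thm:ET} applies to it. By compactness, each compact open bisection of $\widetilde\G$ is a finite disjoint union of pieces induced by pairs $(\gamma,V)$ as above.

Fix disjoint nonempty sets $W,W'\in\A$ contained in $U$. We shall use the following observation.
\begin{equation}\label{eq:transfer}
\text{If $V\in\A$, $[V]\prec[W]$ in $\widetilde\G$, and $Z$ is thin, then $\overline V\cup Z\prec U$.}
\end{equation}
Indeed, $V$ is the join of finitely many $V_j\in\A$ which have pairwise disjoint images in $W$ under $\G$-maps. The part of $\overline V\cup Z$ not covered by the $V_j$ lies in the thin set $Z\cup\bigcup_j\partial V_j$, which can be moved into $W'$.

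If $\widetilde\G$ has no invariant probability measure, then $Y\prec U$ by \eqref{eq:transfer}, and $\varphi=0$ has the required properties. So assume that there is such a measure. By minimality, we can choose $\eta>0$ such that $2\eta<\mu([W])$ for every invariant probability measure $\mu$ on $\widetilde Y$.

\smallskip
\emph{Step 2: towers.} For $b\in\F$, choose $W_b\in\A$ containing $\supp f_b$ and with closure in the domain of $\gamma_b$. Let $E\subset\widetilde\G$ consist of the arrows induced by the pairs $(\gamma_b,W_b)$, together with their inverses. Fix an integer $N>1/\epsilon$, and take a clopen tiling as in Theorem~\ref{thm:ET}(2) for $E$ and $\delta=\eta(2|\F|+1)^{-N}$.

After subdividing the bases, the tiling is given by nonempty sets $V_k\in\A$ and $\G$-maps $\gamma_{k,l}$, for $l\in L_k$, defined on $\overline{V_k}$. Subdividing further, we may assume the following for every $b\in\F$.
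\begin{enumerate}[label=(\alph*)]
\item Each level $\gamma_{k,l}(V_k)$ is either contained in or disjoint from $W_b$, and likewise for $\gamma_b(W_b)$.
\item For $l,l'\in L_k$, the map induced by $(\gamma_b,W_b)$ takes position $l$ to position $l'$ either in every tile of the $k$th tower or in none. In the first case we write $l'=b\cdot l$.
\item The function $f_b$ varies by less than $\epsilon$ on each level.
\end{enumerate}
Whether a point of a tile is an $E$-boundary point now depends only on its position $l\in L_k$. Let $\partial L_k$ be the set of these positions. Make $L_k$ into a graph of degree at most $2|\F|$ by joining $l$ to $b\cdot l$ whenever the latter is defined. Put
\[
\theta_{k,l}=\min\{1,\operatorname{dist}(l,\partial L_k)/N\},
\]
where the distance is allowed to be infinite. Then $\theta_{k,l}=0$ on $\partial L_k$, and $|\theta_{k,l}-\theta_{k,b\cdot l}|<\epsilon$. By the choice of $\delta$, fewer than $\eta|L_k|$ positions satisfy $\theta_{k,l}<1$.

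\smallskip
\emph{Step 3: division of the bases.} Each $[V_k]$ contains $m$ disjoint clopen sets, carried onto one another by bisections of $\widetilde\G$, whose complement in $[V_k]$ has measure at most $\eta\mu([V_k])$ for every invariant $\mu$. To see this, use minimality and compactness to find a symmetric compact open set $E'\subset\widetilde\G$ which joins every point to at least $m/\eta$ points of $[V_k]$. Take a clopen tiling in which every tile contains a point that is not an $E'$-boundary point. Subdivide it so that each level is contained in or disjoint from $[V_k]$. Each tower then has at least $m/\eta$ levels in $[V_k]$. Group these into $m$-tuples, leaving over fewer than $m$ in each tower. This gives the required sets.

Cut the first of these $m$ sets into pieces on which the bisections are induced by $\G$-maps. To simplify notation, we repeat the index $k$, together with $V_k$, $L_k$, $\gamma_{k,l}$ and $\theta_{k,l}$, once for each piece. We obtain sets $P_k\in\A$ and $\G$-maps $\beta_{k,1},\dots,\beta_{k,m}$, defined on $\overline{P_k}$ and taking $P_k$ into $V_k$, such that the sets
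\[
P_{k,l,i}=\gamma_{k,l}\beta_{k,i}(P_k)\in\A
\]
are pairwise disjoint. Let $\Omega$ be the union of those $P_{k,l,i}$ for which $\theta_{k,l}=1$. The set $V=Y\setminus\overline\Omega$ belongs to $\A$ and satisfies $\mu([V])\leq2\eta<\mu([W])$ for every invariant $\mu$. Hence $[V]\prec[W]$. Since $\partial\Omega$ is thin, \eqref{eq:transfer} gives $Y\setminus\Omega\prec U$.

Choose an open set $O\supset Y\setminus\Omega$ with $\overline O\prec U$. As $Y\setminus O$ is a compact subset of $\Omega$, there are functions $h_k\in C_c(P_k)$ with values in $[0,1]$ such that $h_k(y)=1$ whenever $y\in P_k$ and $\gamma_{k,l}\beta_{k,i}(y)\notin O$ for some $l$ and $i$.

\smallskip
\emph{Step 4: the order zero map.} For each $k$ and $y\in P_k$, take all arrows between the points $\gamma_{k,l}\beta_{k,i}(y)$. Together these arrows form an open subgroupoid of $\G$, whose $\mathrm C^*$-algebra is
\[
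\bigoplus_kC_0(P_k)\otimes M_{L_k}\otimes M_m\subset B.
\]
Let $\theta_k\in M_{L_k}$ be the diagonal matrix with entries $\theta_{k,l}$, and define
\[
\varphi(z)=\bigoplus_kh_k\otimes\theta_k\otimes z,\qquad z\in M_m.
\]
This map is completely positive, contractive and of order zero. The element $1-\varphi(1)$ lies in $C(Y)$ and vanishes outside $O$, so $1-\varphi(1)\precsim a$.

Fix $b\in\F$ and a contraction $z\in M_m$. We estimate the commutator in the regular representation on $\ell^2$ of an orbit. The points of the orbit which lie in the sets $P_{k,l,i}$ span a direct sum of copies of the spaces $\mathbb C^{L_k}\otimes\mathbb C^m$. Let $b_0$ act as $c_k\otimes1$ on each such copy and as zero on the orthogonal complement of their sum. Here $c_ke_l=c_{k,l}e_{b\cdot l}$ if $b\cdot l$ is defined, where $c_{k,l}$ is a value of $f_b$ on $\gamma_{k,l}(V_k)$, and $c_ke_l=0$ otherwise.

The operators $\varphi(z)$ and $\varphi(z)^*$ have range in the closed span of the basis vectors with $l\notin\partial L_k$. On that span, by (a)--(c), both $b-b_0$ and $b^*-b_0^*$ take distinct basis vectors to multiples of distinct basis vectors, with coefficients of modulus at most $\epsilon$. Hence
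\[
\|(b-b_0)\varphi(z)\|\leq\epsilon,\qquad\|\varphi(z)(b-b_0)\|\leq\epsilon.
\]
Also $\|[b_0,\varphi(z)]\|\leq\max_k\|[c_k,\theta_k]\|\leq1/N$. Taking the supremum over all orbits gives $\|[b,\varphi(z)]\|\leq2\epsilon+1/N<3\epsilon$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a noncompact closed amenable subgroup of $\GL_d(\Qp)$, acting freely and minimally on a compact metrizable space $X$ of finite covering dimension. Then $C(X)\rtimes G$ is $\mathcal Z$-stable.
\end{theorem}

\begin{proof}
Let $\G$ be the groupoid of Proposition~\ref{prop:groupoid}. By Theorems~\ref{thm:thin} and~\ref{thm:groupoidZ}, $\mathrm C^*(\G)$ is $\mathcal Z$-stable. For separable $\mathrm C^*$-algebras, this property is invariant under stable isomorphism \cite[Corollary 3.2]{TWssa}.
\end{proof}

\section{Classification}\label{sec:class}

The next corollary completes the proof of the theorem stated in the introduction.

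\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The algebra $\mathrm C^*(\G)$ is unital, simple, separable, nuclear and $\mathcal Z$-stable, and it satisfies the UCT. Its Elliott invariant determines it among all such algebras, and so determines $C(X)\rtimes G$ up to stable isomorphism.
\item The nuclear dimension of $C(X)\rtimes G$ is at most one.
\item The algebra $C(X)\rtimes G$ is stably finite if $G$ is unimodular and purely infinite otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
The UCT holds because $\G$ is amenable \cite{Tu}, so (1) follows from the classification theorem \cite{CGSTW}. Statement (2) follows from \cite{CETWW}, since nuclear dimension is invariant under stable isomorphism.

For (3), recall that a unital simple exact $\mathcal Z$-stable $\mathrm C^*$-algebra is stably finite if it has a tracial state and purely infinite otherwise \cite{Ror}. So we must show that $\G$ has an invariant probability measure exactly when $G$ is unimodular.

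Let $\nu$ be a probability measure on $Y$ and let $\mu$ be its $K$-invariant lift to $X$. Fix $g\in G$, and recall that $K(g)=K\cap g^{-1}Kg$. If $D\subset X$ is a $K(g)$-invariant Borel set such that $\{[g,x]\mid x\in D\}$ is a bisection, then
\[
\nu(\pi(D))=[K:K(g)]\,\mu(D),\qquad\nu(\pi(gD))=[K:gK(g)g^{-1}]\,\mu(gD).
\]
The two indices agree for every $g$ if and only if $G$ is unimodular. If $\nu$ is invariant, then summing over a finite partition of $X$ into such sets shows that they agree. Conversely, if $G$ is unimodular, then the image in $Y$ of a $G$-invariant probability measure on $X$ is invariant under $\G$. Such a measure on $X$ exists by amenability.
\end{proof}

\begin{remark}
The same results hold for a noncompact closed amenable subgroup $G$ of $\GL_d(\Qp)\times\Lambda$, where $\Lambda$ is any countable discrete group. Apply Lemma~\ref{lem:R} to the closure of the image of $G$ in $\GL_d(\Qp)$ to obtain a group $R'$, and put $R=G\cap(R'\times\{1\})$. Let $\Ad$ be defined through the first coordinate. All subsequent arguments are then unchanged. This covers $\Qp^n\rtimes\Lambda$ for every $n\geq1$, every countable amenable group $\Lambda$ and every homomorphism $\Lambda\to\GL_n(\Qp)$.

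The proof does not extend as it stands to local fields of positive characteristic, where \eqref{eq:log} is unavailable. Nor does it cover amenable actions of groups such as $\mathrm{SL}_d(\Qp)$, which have no open subgroup as in Lemma~\ref{lem:R}.
\end{remark}

\begin{example}
Let $N$ be the Heisenberg group of upper unitriangular $3\times3$ matrices. The group $N(\Qp)$ is unimodular and has no compact open normal subgroup. It acts by left translation on the compact three-dimensional space
\[
X_0=\big(N(\mathbb R)\times N(\Qp)\big)/N(\mathbb Z[1/p]).
\]
The action is free because $N(\mathbb Z[1/p])\to N(\mathbb R)$ is injective, and it is minimal because this map has dense image. Hence every minimal extension $X$ of $X_0$ which is compact, metrizable and finite-dimensional has a stably finite $\mathcal Z$-stable crossed product, whatever the dimension of $X/K$.

By contrast, the affine group $\Qp\rtimes\Qp^\times$ and the group of invertible upper triangular matrices in $\GL_d(\Qp)$, for $d\geq2$, are amenable but not unimodular. For every free minimal action of one of these groups on a finite-dimensional compact metrizable space, the crossed product is a Kirchberg algebra satisfying the UCT.
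\end{example}

\end{document}
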